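\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{comment}[theorem]{Comment}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Necessary and sufficient conditions for functional\\[3pt]
moderate deviations of triangular arrays}

\vskip15pt
\textbf{Abstract}
\end{center}

We characterize the triangular arrays of independent random variables whose
partial sum process satisfies the moderate deviation principle. No assumption is
made on moments, stationarity or the regularity of the speed. For centered
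square integrable arrays the principle then holds automatically in $p$-variation
norm for every $p>2$. For such arrays we also prove an analogue of the
Lindeberg--Feller theorem, in which the sufficient conditions of Merlev\`ede and
Peligrad are replaced by strictly weaker ones that admit a converse. Exact
conditions follow for arrays with identically distributed rows, for weighted sums
and for kernel density estimators.

\section{Introduction}

For a single i.i.d.\ sequence and a regular speed, the moderate deviation
principle (MDP) is known to be equivalent to a tail condition; see Ledoux (1992),
Arcones (2003) and Eichelsbacher and L\"owe (2003). For triangular arrays of
independent variables, Merlev\`ede and Peligrad (2009) derived the functional MDP
from three explicit conditions. Related results for martingale arrays are in Cuny,
Dedecker and Merlev\`ede (2017). Other sufficient conditions have been expressed
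through stochastic exponentials (Puhalskii, 1994), cumulants (D\"oring and
Eichelsbacher, 2013) and conditional Laplace transforms (Borovkov and Borovkov,
2026). To our knowledge, no conditions on the summands of a general array have
been shown to be both necessary and sufficient.

This paper provides such conditions. It improves the theorem of Merlev\`ede and
Peligrad in three respects: the hypotheses are weakened, converses are proved,
and the conclusion is obtained in stronger topologies.

For each $n$, let $X_{n1},\dots,X_{nk_n}$ be independent real random variables,
let $s_n>0$, and let $0<t_{n1}<\dots<t_{nk_n}\le1$. Put
\[
S_n=\sum_{j=1}^{k_n}X_{nj},\qquad
W_n(t)=\frac1{s_n}\sum_{j:\,t_{nj}\le t}X_{nj},\quad 0\le t\le1 .
\]
We call the array \emph{standard} if the variables are centered with variances
$\sigma_{nj}^2\in(0,\infty)$, $s_n^2=\sum_j\sigma_{nj}^2$ and
$t_{nj}=s_n^{-2}\sum_{i\le j}\sigma_{ni}^2$. Once null variables are deleted, this
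is the setting of Merlev\`ede and Peligrad. Throughout, $a_n\in(0,1)$ is an
arbitrary sequence tending to $0$, and $b_n=1/a_n$.

\begin{definition}
Random elements $\zeta_n$ of a metric space satisfy the large deviation principle
(LDP) with rate $J$ if, for every Borel set $\Gamma$,
\[
-\inf_{\Gamma^\circ}J\le\liminf_n a_n\log\PP(\zeta_n\in\Gamma)
\le\limsup_n a_n\log\PP(\zeta_n\in\Gamma)\le-\inf_{\bar\Gamma}J .
\]
The sums $S_n/s_n$ satisfy the MDP if $\sqrt{a_n}S_n/s_n$ satisfies the LDP in
$\R$ with rate $x^2/2$.
\end{definition}

For $z\in D[0,1]$, an interval $\Delta\subset[0,1]$ and $1\le p<\infty$, let
\[
V_p(z;\Delta)=\sup\Big(\sum_i|z(u_i)-z(u_{i-1})|^p\Big)^{1/p},\qquad
V_\infty(z;\Delta)=\sup_{u,v\in\Delta}|z(u)-z(v)|,
\]
the first supremum being over finite increasing sequences in $\Delta$. Write
$V_p(z)=V_p(z;[0,1])$, and let $\V_p$ be the Banach space of those $z\in D[0,1]$
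for which $\|z\|_{(p)}=|z(0)|+V_p(z)$ is finite. Thus $\V_\infty$ is $D[0,1]$ with
the uniform topology. Since $W_n$ takes its values in a finite dimensional
subspace, it is Borel measurable in every $\V_p$.

\begin{definition}
The processes $W_n$ satisfy the MDP in $\V_p$ (in $D[0,1]$ if $p=\infty$) if
$\sqrt{a_n}W_n$ satisfies the LDP in this space with the good rate function
\[
I(z)=\frac12\int_0^1z'(u)^2\,du\quad\text{if $z$ is absolutely continuous and
$z(0)=0$},
\]
and $I(z)=\infty$ otherwise.
\end{definition}

With $\varphi_h(y)=\max(-h,\min(y,h))$, define
\[
Y_{nj}=\frac{X_{nj}}{\sqrt{a_n}\,s_n},\qquad
\hat Y_{nj}=\varphi_{b_n}(Y_{nj}),\qquad
e_{nj}(\beta)=\E\big[e^{\beta|\hat Y_{nj}|};\,|Y_{nj}|>1\big].
\]
In this notation (see Comment \ref{tail}), Theorem 3 of Merlev\`ede and Peligrad
(2009) says that a standard array satisfies the MDP in $D[0,1]$ if
\begin{align}
a_n\sum_j\E[Y_{nj}^2;\,|Y_{nj}|>\epsilon]&\to0\quad\text{for all }\epsilon>0,
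\tag{L}\label{L}\\
a_n\sum_je_{nj}(\beta)&\to0\quad\text{for all }\beta>0.\tag{M}\label{M}
\end{align}

We begin with a criterion that assumes only independence.

\begin{theorem}\label{main}
For an arbitrary array, $W_n$ satisfies the MDP in $D[0,1]$ if and only if, for
every $\lambda\in\R$,
\begin{equation}
\Lambda_n(\lambda,t):=a_n\sum_{j:\,t_{nj}\le t}\log\E e^{\lambda\hat Y_{nj}}
\longrightarrow\frac{\lambda^2t}2\quad\text{uniformly in }t\in[0,1].
\tag{C}\label{C}
\end{equation}
For $1<p<\infty$, $W_n$ satisfies the MDP in $\V_p$ if and only if \eqref{C} holds
and $\sqrt{a_n}\,V_p(W_n)\to0$ in probability.
\end{theorem}

\begin{comment}
The sufficiency of \eqref{C} in $D[0,1]$ is, in substance, a case of Puhalskii's
(1994) method. Our contributions are the necessity and the statement in $\V_p$.
Varadhan's lemma and the converse theorem of Lynch (1978) concern the Laplace
transform of the whole sum, truncated if necessary, which in general does not
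factorize. In \eqref{C} each summand is truncated separately. Convergence in
probability plays a similar role in the criteria of Ledoux (1992) and Wu (1994)
for i.i.d.\ vectors.
\end{comment}

\begin{corollary}\label{pvar}
For a standard array it suffices to check \eqref{C} for each fixed $t$. If $p>2$,
the MDP in $\V_p$ is equivalent to \eqref{C}. If $1<p<2$, it is equivalent to
\eqref{C} together with
\begin{equation}\label{pmom}
(\sqrt{a_n}/s_n)^p\sum_j\E|X_{nj}|^p\to0 .
\end{equation}
\end{corollary}

For an i.i.d.\ sequence, \eqref{pmom} reads $a_n=o(n^{1-2/p})$. So the MDP can hold
in spaces that do not carry Brownian motion.

Our second theorem is a Lindeberg--Feller theorem for moderate deviations. For a
standard array let $v_{nj}=\E Y_{nj}^2$, so that $a_n\sum_jv_{nj}=1$. The role of
Feller's condition is played by
\begin{equation}
a_n\sum_{j:\,v_{nj}>\epsilon}v_{nj}\to0\quad\text{for all }\epsilon>0,
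\tag{F}\label{F}
\end{equation}
which holds in particular if $\max_j\sigma_{nj}^2=o(a_ns_n^2)$. We weaken
\eqref{M} to
\begin{equation}
a_n\sum_j\log\big(1+e_{nj}(\beta)\big)\to0\quad\text{for all }\beta>0 .
\tag{E}\label{E}
\end{equation}
Sums of logarithms of this type also appear in Lata{\l}a's (1997) moment
estimates. For the converse we need only the following consequence of the MDP:
\begin{equation}
\limsup_na_n\log\PP\big(\sqrt{a_n}\,|S_n|/s_n\ge x\big)\le-x^2/2
\quad\text{for all }x>0 .\tag{U}\label{U}
\end{equation}

\begin{theorem}\label{LF}
For a standard array the following are equivalent.
\begin{enumerate}
\item[(i)] Conditions \eqref{L} and \eqref{E} hold.
\item[(ii)] Condition \eqref{F} holds, $S_n/s_n$ converges in distribution to
$N(0,1)$, and $W_n$ satisfies the MDP in $\V_p$ for every $p\in(2,\infty]$.
\item[(iii)] Conditions \eqref{F} and \eqref{U} hold, and
\begin{equation}\label{noloss}
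s_n^{-2}\sum_j\E\big[X_{nj}^2;\,|X_{nj}|>s_n/\sqrt{a_n}\,\big]\to0 .
\end{equation}
\end{enumerate}
In particular, under \eqref{L}, the MDP for $S_n/s_n$ and the MDP in $D[0,1]$ are
each equivalent to \eqref{E}.
\end{theorem}

Section \ref{examples} shows that (i) is strictly weaker than \eqref{L} and
\eqref{M}, and that neither \eqref{F} nor the central limit theorem can be removed
from (ii).

\begin{comment}\label{tail}
Condition \eqref{M} is equivalent to the conjunction of conditions (3) and (4) of
Merlev\`ede and Peligrad, namely
$a_n\sum_j\E[e^{\beta|Y_{nj}|};1<|Y_{nj}|<b_n]\to0$ for all $\beta>0$ and
\begin{equation}\label{J}
a_n\log\PP\big(\max_j|Y_{nj}|\ge b_n\big)\to-\infty .
\end{equation}
It is also equivalent to the following tail condition (compare their Comment 6):
\begin{equation}\label{T}
\sup_{1\le u\le b_n}\frac1u\log\Big(a_n\sum_j\PP(|Y_{nj}|>u)\Big)\to-\infty .
\end{equation}
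\end{comment}

When the rows are identically distributed, the central limit theorem need not be
assumed. The common law may depend on $n$ in any way.

\begin{corollary}\label{iid}
Consider a standard array with identically distributed variables in each row and
$k_n\to\infty$. The MDP for $S_n/s_n$ and the MDP in $D[0,1]$ are each equivalent
to
\begin{equation}\label{iidC}
a_nk_n\log\E e^{\lambda\hat Y_{n1}}\to\lambda^2/2\quad\text{for all }\lambda\in\R .
\end{equation}
If $a_nk_n\to\infty$, they hold if and only if \eqref{L} and \eqref{M} hold.
\end{corollary}

In general the MDP for the sums is weaker than the functional one. It has the
following characterization.

\begin{proposition}\label{onedim}
For a standard array, $S_n/s_n$ satisfies the MDP if and only if, for every
$\lambda\in\R$ and all sufficiently large $r$ (depending on $\lambda$),
\[
\Lambda_n^r(\lambda):=a_n\sum_j\log\E\exp\big(\lambda\varphi_{rb_n}(Y_{nj})\big)
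\to\lambda^2/2 .
\]
\end{proposition}

\section{Applications}

\subsection{Linear processes}

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d.\ with mean $0$ and variance $1$. Consider the
standard array $X_{nj}=c_{nj}\xi_j$, where the $c_{nj}$ are nonzero real numbers.
Merlev\`ede and Peligrad (2009, Propositions 10 and 11) gave sufficient conditions
for the MDP when $\max_j|c_{nj}|=o(\sqrt{a_n}s_n)$, assuming either regularity of
$a_n$ and $s_n$ or an exponential moment. They suggested that less may be needed
for bounded $\xi$. We give exact conditions for arbitrary weights and speeds. Put
$Q(x)=-\log\big(x^2\PP(|\xi|>x)\big)$.

\begin{proposition}\label{linear}
(a) Suppose that, for some $\kappa\in(0,1]$ and $x_0>0$,
\begin{equation}\label{R}
0<\kappa\,Q(y)/y\le Q(x)/x<\infty\quad\text{whenever }x_0\le x\le y .
\end{equation}
Then the MDP for $S_n/s_n$ and the MDP in $D[0,1]$ are each equivalent to
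\begin{equation}\label{linJ}
a_n\log\sum_j\PP\big(|c_{nj}\xi|>s_n/\sqrt{a_n}\big)\to-\infty .
\end{equation}
If $-\log\PP(|\xi|>x)\asymp x^\gamma$ as $x\to\infty$, with $0<\gamma\le1$, this
means that $\max_j|c_{nj}|/s_n=o(a_n^{1/\gamma-1/2})$.

(b) If $\xi$ is bounded, the two principles are each equivalent to \eqref{F}.
\end{proposition}

Condition \eqref{R} also covers Pareto tails of index larger than $2$ and lognormal
tails.

\medskip\noindent\textbf{Proof of Proposition \ref{linear}.}
Write $Y_{nj}=d_j\xi_j$ and $d=\max_j|d_j|$. The numbers $w_j=a_nd_j^2$ add up to
$1$, so $d\le\sqrt{b_n}$.

(a) By \eqref{R} there is $C$ with $\PP(|\xi|>y)\ge e^{-Cy}$ for $y\ge x_0$. Hence,
for $r>0$ and large $n$,
\[
a_n\log\PP\big(\max_j|Y_{nj}|>rb_n\big)\ge-Cr/d .
\]
Thus \eqref{linJ} implies $d\to0$. So does the MDP, because Lemma \ref{key}(a)
below gives $\limsup d\le32C/r$ for every $r$. We may therefore assume $d\to0$, and
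then \eqref{L} holds. By Theorem \ref{LF} it remains to compare \eqref{linJ} with
\eqref{E}. The inequality
\[
\log\Big(1+e^{\beta b_n}\sum_j\PP(|Y_{nj}|>b_n)\Big)\le\sum_j\log(1+e_{nj}(\beta))
\]
shows that \eqref{E} implies \eqref{linJ}. Conversely, let $1\le u\le b_n$ and
$\theta=\kappa u/b_n\le1$. For large $n$, \eqref{R} and Jensen's inequality give
\begin{align*}
a_n\sum_j\PP(|Y_{nj}|>u)&=u^{-2}\sum_jw_je^{-Q(u/|d_j|)}\\
&\le\Big(\sum_jw_je^{-Q(b_n/|d_j|)}\Big)^\theta
=\Big(b_n\sum_j\PP(|Y_{nj}|>b_n)\Big)^\theta .
\end{align*}
So \eqref{linJ} implies \eqref{T}, and hence \eqref{E}. In the last case of (a) we
have $Q(x)\asymp x^\gamma$, so \eqref{R} holds. The sum in \eqref{linJ} lies between
$\PP(|\xi|>b_n/d)$ and $\max_je^{-Q(b_n/|d_j|)}$. Therefore \eqref{linJ} means
$a_n(b_n/d)^\gamma\to\infty$, which is the stated condition.

(b) Let $|\xi|\le R$. The $j$th terms of the sums in \eqref{L} and \eqref{E} vanish
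unless $R|d_j|>\min(\epsilon,1)$, and they are at most $(1+\beta)R^2d_j^2$. Thus
\eqref{F} implies \eqref{L} and \eqref{E}.

Conversely, assume the MDP for $S_n/s_n$. The function $g(y)=y^{-2}\log\E e^{y\xi}$
extends continuously to $[-\infty,\infty]$, with $g(0)=1/2$ and $g(\pm\infty)=0$.
Let $\nu$ be a weak limit point of $\sum_jw_j\delta_{d_j}$ on this compact space.
Since $|Y_{nj}|\le R\sqrt{b_n}$, truncation has no effect for large $n$, and
Proposition \ref{onedim} gives $\int g(\lambda y)\,\nu(dy)=1/2$ for all $\lambda>0$.
Letting $\lambda\to\infty$ yields $\nu(\{0\})=1$. This proves \eqref{F}.
\hfill$\square$

\subsection{Kernel density estimators}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with a bounded density $f$ that is continuous and
positive at $x$. Let $K\in L^1(\R)\cap L^2(\R)$ have integral $1$ and be bounded
outside some compact set. Given bandwidths $h_n\to0$, consider the standard array
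\[
X_{nj}=K\Big(\frac{x-\xi_j}{h_n}\Big)-\E K\Big(\frac{x-\xi_j}{h_n}\Big),
\qquad1\le j\le n .
\]
Then $S_n/(nh_n)$ is the centered kernel estimator of $f(x)$. By dominated
convergence, $s_n^2\sim\tau^2nh_n$ with $\tau^2=f(x)\int K^2$. Put
$r_n=\sqrt{na_nh_n}$, and let $H(y)$ be the Lebesgue measure of $\{|K|>y\}$.

\begin{proposition}\label{kernel}
Assume $na_n\to\infty$. The MDP for $S_n/s_n$ and the MDP in $D[0,1]$ each hold if
and only if
\begin{equation}\label{ker}
r_n\to\infty\quad\text{and}\quad
\sup_{1\le u\le b_n}\frac1u\log\big(r_n^2H(ur_n)\big)\to-\infty .
\end{equation}
\end{proposition}

Under the moment assumption on $K$ in Merlev\`ede and Peligrad (2009, Proposition
12), $H$ decays exponentially, and the second condition follows from the first.

\medskip\noindent\textbf{Proof of Proposition \ref{kernel}.}
By Corollary \ref{iid} we have to show that \eqref{ker} is equivalent to \eqref{L}
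and \eqref{T}. We have $\sqrt{a_n}s_n\sim\tau r_n$, and the centering constant is
$O(h_n)=o(r_n)$. Hence, for large $n$, the expression in \eqref{L} lies between
positive constant multiples of
\[
\int_{|K|>2\epsilon\tau r_n}K^2(y)f(x-h_ny)\,dy\quad\text{and}\quad
\int_{|K|>\epsilon\tau r_n/2}K^2(y)\,dy .
\]
If $r_n\to\infty$, the second integral tends to $0$. If $r_n$ is bounded along a
subsequence, Fatou's lemma shows that the first does not tend to $0$ for small
$\epsilon$. So \eqref{L} is equivalent to $r_n\to\infty$.

In that case the sets $\{|K|>r_n\tau\}$ eventually lie in a fixed compact set, and
there are $c,C>0$ such that, for large $n$ and all $u\ge1$,
\[
c\,r_n^2H(2\tau ur_n)\le na_n\PP(|Y_{n1}|>u)\le C\,r_n^2H(\tau ur_n/2).
\]
Since $H$ is nonincreasing and $y^2H(y)\to0$, the second condition in \eqref{ker} is
unchanged when $H(ur_n)$ is replaced by $H(\alpha ur_n)$ for a fixed $\alpha>0$. It
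is therefore equivalent to \eqref{T}. \hfill$\square$

\subsection{Three examples}\label{examples}

All arrays in this section are standard.

\medskip\noindent\textbf{Condition \eqref{M} is not necessary, even under
\eqref{L}.}
Let the $n$th row consist of $n^6$ symmetric variables. Of these, $n$ satisfy
$\PP(|X_{nj}|=n^3)=n^{-7}=1-\PP(X_{nj}=0)$, and the others take the values
$\pm n^{-1/2}$. Then $s_n^2=n^5$. With $a_n=n^{-5}$ we have $Y_{nj}=X_{nj}$, and
\eqref{L} holds. Moreover $e_{nj}(\beta)=n^{-7}e^{\beta n^3}$ for $n$ indices and
$e_{nj}(\beta)=0$ for the others. So \eqref{E} holds and \eqref{M} fails.

For the same array and $a_n=1/n$, condition \eqref{J} fails. It is necessary for the
functional MDP, as the proof of Theorem \ref{main} shows. Thus Theorem \ref{LF} can
give the MDP at one scale although it is false at a smaller one.

\medskip\noindent\textbf{Condition \eqref{F} cannot be relaxed.}
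Let $\psi(\theta)=\log(1+e^\theta)$, and let $\eta_\theta$ be a Bernoulli variable
with parameter $\psi'(\theta)$, centered at its mean. Its variance is
$\psi''(\theta)$, and
\[
\log\E e^{\lambda\eta_\theta}=\int_0^\lambda(\lambda-u)\psi''(\theta+u)\,du .
\]
Let the $n$th row contain $n$ copies of $\eta_{i/n}$ for each integer $i$ with
$1\le|i|\le n^2$. By convergence of Riemann sums, locally uniformly in $u$,
\[
\frac1n\sum_i\psi''(i/n+u)\to1,\qquad\frac1n\sum_{i<0}\psi''(i/n+u)\to\psi'(u).
\]
Hence $s_n\sim n$, and the central limit theorem holds. Fix $c>0$ and take
$a_n=(cs_n)^{-2}$. Then $|Y_{nj}|=c|X_{nj}|\le c$ and
$\Lambda_n(\lambda,1)\to\lambda^2/2$, so $S_n/s_n$ satisfies the MDP.

If the row is arranged in $n$ successive groups, each containing one copy of every
$\eta_{i/n}$, then \eqref{C} holds. If it is arranged by increasing $i$, then, since
$\psi''$ is even, for $\lambda>0$
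\[
\Lambda_n(\lambda,1/2)\to c^{-2}\int_0^{c\lambda}(c\lambda-u)\psi'(u)\,du
>\lambda^2/4 ,
\]
and the functional MDP fails. By Theorem \ref{LF}, condition \eqref{L} fails for the
second arrangement, and hence for both.

So \eqref{F} cannot be replaced in Theorem \ref{LF} by $\max_jv_{nj}\le c^2$, however
small $c$ is. The example also shows that no condition invariant under permutations
of the rows can characterize the functional MDP for all standard arrays.

\medskip\noindent\textbf{The functional MDP and \eqref{F} do not imply the central
limit theorem.}
Let the $n$th row consist of $n$ successive groups of $n^2$ variables. The first
variable of each group has law $n^{-2}N(0,n)+(1-n^{-2})\delta_0$. The others are
symmetric with $\PP(|X_{nj}|=e^{n^3})=n^{-1}e^{-2n^3}=1-\PP(X_{nj}=0)$. All variances
equal $1/n$. With $a_n=n^{-2}$ we have $Y_{nj}=X_{nj}$, and \eqref{F} holds. The sum of
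$\log\E e^{\lambda\hat Y_{nj}}$ over one group is $n\lambda^2/2+O(\log n)$, so
\eqref{C} holds. However, $\PP(S_n\ne0)\to0$.

\section{Proofs}

We omit the index $n$ from $b_n$, $Y_{nj}$, $\hat Y_{nj}$, $v_{nj}$ and $e_{nj}$. We
write $L_\zeta(\lambda)=\log\E e^{\lambda\zeta}$ and
\[
Z_n(t)=\sqrt{a_n}W_n(t)=a_n\sum_{t_{nj}\le t}Y_j,\qquad
\hat Z_n(t)=a_n\sum_{t_{nj}\le t}\hat Y_j .
\]
From Dembo and Zeitouni (1998) we use the contraction principle (Theorem 4.2.1), the
invariance of an LDP with good rate under exponential equivalence (Theorem 4.2.13),
and the following two facts.

\emph{G\"artner--Ellis theorem} (Theorem 2.3.6). If
$a_n\log\E e^{b\langle\lambda,\zeta_n\rangle}$ converges on $\R^m$ to a finite
differentiable function, then $\zeta_n$ satisfies the LDP, and the rate is the
Legendre transform of the limit.

\emph{Varadhan's lemma} (Theorem 4.3.1). Suppose that real variables $\zeta_n$
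satisfy the LDP with good rate $J$, and that
$\limsup_na_n\log\E e^{\lambda b\zeta_n}<\infty$ for all $\lambda$. Then
$a_n\log\E e^{\lambda b\zeta_n}\to\sup_x(\lambda x-J(x))$.

\subsection{Proof of Theorem \ref{main}}

By the Cauchy--Schwarz inequality, for $1\le p\le\infty$ and every interval $\Delta$,
\begin{equation}\label{CS}
V_p(z;\Delta)\le V_1(z;\Delta)\le\sqrt{2|\Delta|\,I(z)} .
\end{equation}

\noindent\textbf{Necessity.} Assume the MDP in $D[0,1]$. The paths having a jump of
size at least $1$ form a closed set on which $I=\infty$. This gives \eqref{J}, so
$\hat Z_n$ satisfies the same LDP as $Z_n$.

Fix $\lambda$, and let $r=1+7|\lambda|$ and $q_n=\PP(V_\infty(\hat Z_n)>r)$. By
\eqref{CS},
\[
\limsup_na_n\log q_n\le-r^2/2<-3|\lambda|r .
\]
Apply Lemma \ref{HJ} of the Appendix, with $h=rb$, to the variables $\hat Y_j$ with
$t_{nj}\le t$. For large $n$ and all $t$ it gives
$\E e^{\lambda b\hat Z_n(t)}\le e^{|\lambda|rb}+1$. Hence
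$\limsup_n\sup_t\Lambda_n(\lambda,t)<\infty$ for every $\lambda$.

Let $u_n\to t$ in $[0,1]$. The LDP upper bound and \eqref{CS}, applied to arbitrarily
short intervals around $t$, show that $\hat Z_n(u_n)$ and $\hat Z_n(t)$ are
exponentially equivalent. Thus $\hat Z_n(u_n)$ satisfies the LDP with rate
$x^2/(2t)$; for $t=0$ the rate is $0$ at $x=0$ and infinite elsewhere. Varadhan's
lemma gives $\Lambda_n(\lambda,u_n)\to\lambda^2t/2$. As $[0,1]$ is compact and the
convergent sequence $u_n$ is arbitrary, \eqref{C} follows.

The MDP in $\V_p$ implies the MDP in $D[0,1]$ by contraction. By \eqref{CS} it also
implies $\limsup_na_n\log\PP(V_p(Z_n)\ge\delta)\le-\delta^2/2$, so $V_p(Z_n)\to0$ in
probability.

\medskip\noindent\textbf{Sufficiency.} Fix $p\in(1,\infty]$. Assume \eqref{C} and, if
$p<\infty$, that $V_p(Z_n)\to0$ in probability.

The process $\exp\big(\lambda b\hat Z_n(t)-b\Lambda_n(\lambda,t)\big)$ is a martingale
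with mean $1$. Doob's inequality with $\lambda=\pm\delta$ gives
\[
\PP\big(\sup_t|\hat Z_n(t)|\ge\delta\big)\le2\exp\big(-b(\delta^2/2-o(1))\big).
\]
In particular $\PP(\hat Z_n\ne Z_n)\le\PP(V_\infty(\hat Z_n)\ge1)\to0$. So
$V_p(\hat Z_n)\to0$ in probability, whether or not $p$ is finite.

Fix $m$, and let $\Delta_i=[(i-1)/m,i/m]$ and $\omega_i=V_p(\hat Z_n;\Delta_i)$ for
$1\le i\le m$. The variable $b\omega_i$ depends only on the $\hat Y_j$ with
$(i-1)/m<t_{nj}\le i/m$, so the $\omega_i$ are independent. It is $1$-Lipschitz in each
of these variables, because $V_p$ is a seminorm that equals $1$ on a unit step. Lemma
\ref{conc} and \eqref{C} give, for all real $\lambda$,
\[
\limsup_na_n\log\E\exp\big(\lambda b(\omega_i-\E\omega_i)\big)\le\lambda^2/m .
\]
It follows that $\omega_i-\E\omega_i\to0$ in probability. Since also $\omega_i\to0$ in
probability, $\E\omega_i\to0$. The exponential Chebyshev inequality now yields, for
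$\eta,R>0$,
\begin{equation}\label{omega}
\begin{split}
\limsup_na_n\log\PP\big(\max_i\omega_i\ge\eta\big)&\le-m\eta^2/4,\\
\limsup_na_n\log\PP\Big(\sum_i\omega_i\ge R\Big)&\le-R^2/4 .
\end{split}
\end{equation}
If some $|Y_j|\ge b$, then $\max_i\omega_i\ge1$. Since $m$ is arbitrary, \eqref{J}
holds, and it suffices to prove the LDP for $\hat Z_n$.

Let $\pi_mz$ be the linear interpolation of $z$ at the points $i/m$. Given
$\delta,R>0$, choose $\eta$ with $4\eta^{1-1/p}R^{1/p}\le\delta$. Combine Lemma
\ref{interp} with \eqref{omega}, and let $m\to\infty$ and then $R\to\infty$. We obtain
\begin{equation}\label{approx}
\lim_{m\to\infty}\limsup_na_n\log
\PP\big(\|\hat Z_n-\pi_m\hat Z_n\|_{(p)}>\delta\big)=-\infty .
\end{equation}
Lemma \ref{interp} and \eqref{CS} also give
\begin{equation}\label{det}
\|z-\pi_mz\|_{(p)}\le4\sqrt{2I(z)}\;m^{-(1-1/p)/2}.
\end{equation}
So the level sets of $I$ are totally bounded in $\V_p$. They are closed for the uniform
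norm, and therefore compact in $\V_p$.

By \eqref{C}, independence and the G\"artner--Ellis theorem, the increments of
$\hat Z_n$ over $\Delta_1,\dots,\Delta_m$ satisfy the LDP in $\R^m$ with rate
$\frac m2\sum_ix_i^2$. Hence $\pi_m\hat Z_n$ satisfies the LDP in $\V_p$, with a rate
equal to $I$ on the range of $\pi_m$ and infinite elsewhere.

Let $\Gamma$ be closed, with closed $\delta$-neighborhood $\Gamma^\delta$. By
\eqref{approx},
\[
\limsup_na_n\log\PP(\hat Z_n\in\Gamma)\le-\inf_{\Gamma^\delta}I .
\]
As $\delta\to0$ the right side tends to $-\inf_\Gamma I$, since the level sets are
compact.

Let $\Gamma$ be open, and suppose that it contains the ball of radius $3\delta$ around a
path $z$ with $I(z)<\infty$. For large $m$, \eqref{det} gives
\[
\PP\big(\|\pi_m\hat Z_n-\pi_mz\|_{(p)}<\delta\big)\le\PP(\hat Z_n\in\Gamma)
+\PP\big(\|\hat Z_n-\pi_m\hat Z_n\|_{(p)}>\delta\big).
\]
Since $I(\pi_mz)\le I(z)$, this and \eqref{approx} yield
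$\liminf_na_n\log\PP(\hat Z_n\in\Gamma)\ge-I(z)$. \hfill$\square$

\subsection{Proof of Corollary \ref{pvar}}

For a standard array, $\mu_j=\E\hat Y_j$ satisfies
\begin{equation}\label{mu}
|\mu_j|\le v_j/b,\qquad\sum_j|\mu_j|\le1 .
\end{equation}
By Jensen's inequality, $L_{\hat Y_j}(\lambda)\ge\lambda\mu_j$. So
$\Lambda_n(\lambda,\cdot)$ is within $|\lambda|a_n$ of a nondecreasing function, and
pointwise convergence to a continuous limit is uniform.

We use two known inequalities. For a martingale $N$ starting at $0$ with differences
$D_j$,
\[
\E V_p(N)\le C_p\Big(\sum_j\E D_j^2\Big)^{1/2}\quad(p>2),\qquad
\E V_p(N)^p\le C_p\sum_j\E|D_j|^p\quad(1<p<2);
\]
see L\'epingle (1976) and Pisier and Xu (1988). The first gives
$\E V_p(Z_n)\le C_p\sqrt{a_n}\to0$ for $p>2$. The second shows that \eqref{pmom} implies
$V_p(Z_n)\to0$ in probability.

Conversely, let $1<p<2$ and suppose that $V_p(Z_n)\to0$ in probability. Since
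$\sum_j|a_nY_j|^p\le V_p(Z_n)^p$, we have $\prod_j\E\exp(-|a_nY_j|^p)\to1$. Hence
$\sum_j\E\min(1,|a_nY_j|^p)\to0$. Now $|x|^p\le\min(1,|x|^p)+x^2$ and
$\sum_j\E(a_nY_j)^2=a_n$, so \eqref{pmom} holds. Theorem \ref{main} completes the proof.
\hfill$\square$

\subsection{Proof of Theorem \ref{LF}}

The converse rests on splitting each summand into monotone pieces. If $f$ and $g$ are
bounded and nondecreasing, then $e^{\lambda f}$ and $e^{\lambda g}$ are monotone in the
same direction. Chebyshev's association inequality and Jensen's inequality give, for
any random variable $Y$ and any real $\lambda$,
\begin{equation}\label{assoc}
L_{f(Y)+g(Y)}(\lambda)\ge L_{f(Y)}(\lambda)+L_{g(Y)}(\lambda)
\ge L_{f(Y)}(\lambda)+\lambda\E g(Y).
\end{equation}
We first turn the tail bound \eqref{U} into information on the summands.

\begin{lemma}\label{key}
Consider a standard array satisfying \eqref{U}.
\begin{enumerate}
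\item[(a)] For every $r>0$, $\limsup_na_n\log\PP(\max_j|Y_j|>rb)\le-r^2/32$.
\item[(b)] If $r>96|\lambda|$, then $\limsup_n\Lambda_n^r(\lambda)\le\lambda^2/2$. If in
addition $S_n/s_n$ satisfies the MDP, then $\Lambda_n^r(\lambda)\to\lambda^2/2$.
\item[(c)] For every $\lambda$, $\limsup_n\Lambda_n(\lambda,1)\le\lambda^2/2$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{key}.}
Let $T_l=\sum_{j\le l}Y_j$ for $0\le l\le k_n$, $T=T_{k_n}$, $M=\max_{i,l}|T_l-T_i|$ and
$q_n=\PP(M>rb)$. We have $\PP(|T-T_l|>rb/4)\le16/(r^2b)\to0$. So Ottaviani's inequality
gives, for large $n$,
\[
q_n\le\PP\big(\max_l|T_l|>rb/2\big)\le2\PP(|T|>rb/4).
\]
By \eqref{U}, $\limsup_na_n\log q_n\le-r^2/32$. Since $\max_j|Y_j|\le M$, (a) follows.

For (b) we may assume $\lambda\ne0$. As $r>96|\lambda|$, we have
$q_ne^{3|\lambda|rb}\to0$. Let $T'=\sum_j\varphi_{rb}(Y_j)$. On $\{M\le rb\}$ the
truncation changes no summand. Therefore Lemma \ref{HJ} applies to the truncated
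variables with $h=rb$ and $q=q_n$, and $\PP(T'\ne T)\le q_n$. Hence, for large $n$,
\[
\big|\E e^{\lambda T'}-\E[e^{\lambda T};\,|T|\le rb]\big|
\le2q_ne^{3|\lambda|rb}+q_ne^{|\lambda|rb}\to0 .
\]
Cover $[0,r]$ by finitely many intervals $[x,x+\delta]$, and decompose the second
expectation according to the value of $a_n|T|$. By \eqref{U},
\[
\limsup_na_n\log\E[e^{\lambda T};\,|T|\le rb]
\le\sup_{x\ge0}\big(|\lambda|(x+\delta)-x^2/2\big)=\lambda^2/2+|\lambda|\delta .
\]
Under the MDP, restricting the expectation to $\{|a_nT-\lambda|<\delta\}$, with $\delta$
small, shows that the lower limit is at least $\lambda^2/2-|\lambda|\delta$. Since
$\Lambda_n^r(\lambda)=a_n\log\E e^{\lambda T'}$ and $\lambda^2/2>0$, letting
$\delta\to0$ proves (b).

For (c), take $r>\max(1,96|\lambda|)$. The function $g=\varphi_{rb}-\varphi_b$ is
nondecreasing and $|g(y)|\le y^2/b$. So \eqref{assoc} gives
$\Lambda_n(\lambda,1)\le\Lambda_n^r(\lambda)+|\lambda|a_n$. \hfill$\square$

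\medskip
Write $\hat Y_j=U_j+A_j-B_j$, where
\[
U_j=\varphi_1(Y_j),\qquad A_j=(\hat Y_j-1)^+,\qquad B_j=(-\hat Y_j-1)^+ .
\]
The variables $U_j$, $A_j$ and $-B_j$ are nondecreasing functions of $Y_j$. Put
$\rho_j=\E[Y_j^2\min(1,|Y_j|)]$, and note that \eqref{L} implies $a_n\sum_j\rho_j\to0$.
Each of the quantities
\[
|\E U_j|,\quad(\E U_j)^2,\quad v_j-\E U_j^2,\quad\E|U_j|^3,\quad\E(A_j+B_j),\quad
\PP(|Y_j|>1)
\]
lies in $[0,\rho_j]$. The derivative $L_{U_j}'''(\theta)$ is the third central moment of
$U_j$ under an exponentially tilted law, so its modulus is at most
$8e^{2|\theta|}\E|U_j|^3$. Taylor's formula gives a constant $C_\lambda$, depending only
on $\lambda$, such that
\begin{equation}\label{taylor}
|L_{U_j}(\lambda)-\lambda^2v_j/2|\le C_\lambda\rho_j .
\end{equation}

\noindent\textbf{(i) implies (ii).} If $v_j>\epsilon^2$, then
$\E[Y_j^2;|Y_j|>\epsilon/2]\ge3v_j/4$. So \eqref{L} implies \eqref{F}. It also implies the
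usual Lindeberg condition, and hence the central limit theorem.

Since $\E e^{\lambda U_j}\ge e^{-|\lambda|}$, we have
\[
\E e^{\lambda\hat Y_j}\le\E e^{\lambda U_j}+e_j(|\lambda|)
\le\E e^{\lambda U_j}\,\big(1+e_j(2|\lambda|)\big).
\]
Together with \eqref{assoc}, this gives
\[
-|\lambda|\rho_j\le L_{\hat Y_j}(\lambda)-L_{U_j}(\lambda)
\le\log\big(1+e_j(2|\lambda|)\big).
\]
By \eqref{taylor}, \eqref{L} and \eqref{E}, it follows that
$a_n\sum_j|L_{\hat Y_j}(\lambda)-\lambda^2v_j/2|\to0$. Moreover
$|a_n\sum_{t_{nj}\le t}v_j-t|\le a_n\max_jv_j$, which tends to $0$ by \eqref{F}. Thus
\eqref{C} holds, and Corollary \ref{pvar} applies.

\medskip\noindent\textbf{(ii) implies (iii).} The MDP implies \eqref{U}. By \eqref{F},
$\max_j\sigma_{nj}/s_n\to0$. Feller's converse to the central limit theorem then gives
the usual Lindeberg condition, which implies \eqref{noloss}.

\medskip\noindent\textbf{(iii) implies (i).} We first prove \eqref{L}. By \eqref{F} there
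are $\delta_n\to0$ such that the sets $G_n=\{j:v_j\le\delta_n\}$ satisfy
$a_n\sum_{j\notin G_n}v_j\to0$. Let $\hat v_j=\mathrm{Var}(\hat Y_j)$. Then
$0\le v_j-\hat v_j\le\E[Y_j^2;|Y_j|>b]+\mu_j^2$, so \eqref{noloss} and \eqref{mu} give
\begin{equation}\label{var}
a_n\sum_{j\in G_n}\hat v_j\to1 .
\end{equation}
Fix $\epsilon\in(0,1)$ and put $\gamma_j=\E[\hat Y_j^2;|Y_j|>\epsilon]\le v_j$. For large
$n$ and $j\in G_n$ we have $|\mu_j|\le\epsilon/2$, and therefore
$\E(\hat Y_j-\mu_j)^4\ge\epsilon^2\gamma_j/16$. Let $\hat Y_j'$ be an independent copy of
$\hat Y_j$. By Jensen's inequality, $\E(\hat Y_j-\hat Y_j')^4\ge\E(\hat Y_j-\mu_j)^4$.
Since $\cosh y\ge1+y^2/2+y^4/24$, for these $j$ we get
\begin{align*}
L_{\hat Y_j}(1)+L_{\hat Y_j}(-1)&=\log\E\cosh(\hat Y_j-\hat Y_j')\\
&\ge\log\Big(1+\hat v_j+\frac{\epsilon^2\gamma_j}{384}\Big)
\ge(1-\delta_n)\Big(\hat v_j+\frac{\epsilon^2\gamma_j}{384}\Big).
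\end{align*}
The last step uses $\log(1+x)\ge x(1-x/2)$ with $0\le x\le2\delta_n$. The left side is
nonnegative for every $j$. By Lemma \ref{key}(c), its sum over all $j$, multiplied by
$a_n$, has upper limit at most $1$. In view of \eqref{var},
$a_n\sum_{j\in G_n}\gamma_j\to0$. With \eqref{noloss} and the choice of $G_n$, this proves
\eqref{L}.

We now prove \eqref{E}. For $\beta>0$, \eqref{assoc} gives
\[
0\le L_{A_j}(\beta)\le L_{\hat Y_j}(\beta)-L_{U_j}(\beta)+\beta\rho_j .
\]
By \eqref{L} and \eqref{taylor}, $a_n\sum_jL_{U_j}(\beta)\to\beta^2/2$. Lemma
\ref{key}(c) therefore yields $a_n\sum_jL_{A_j}(\beta)\to0$. The same argument for $-Y_j$
gives $a_n\sum_jL_{B_j}(\beta)\to0$. Finally,
\[
e_j(\beta)=e^\beta\big(\PP(|Y_j|>1)+(\E e^{\beta A_j}-1)+(\E e^{\beta B_j}-1)\big).
\]
The function $\log(1+x)$ is concave and subadditive on $[0,\infty)$, so
\[
\log(1+e_j(\beta))\le e^\beta\big(\rho_j+L_{A_j}(\beta)+L_{B_j}(\beta)\big),
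\]
and \eqref{E} follows.

The last assertion of the theorem holds because \eqref{L} implies \eqref{F} and
\eqref{noloss}. \hfill$\square$

\subsection{Proof of Corollary \ref{iid}}

Here $t_{nj}=j/k_n$, so \eqref{C} is equivalent to \eqref{iidC}. For the first assertion
it remains to derive \eqref{iidC} from the MDP for $S_n/s_n$.

Split the row into $m$ groups of at most $\lceil k_n/m\rceil$ variables, and let $\Phi$ be
the maximum of $|\hat Y_j|$ over one group. Then $\E\Phi\le(\sum_jv_j)^{1/2}=\sqrt b$.
Lemmas \ref{conc} and \ref{key}(c) give, for $\lambda>0$,
\[
\limsup_na_n\log\PP(\Phi\ge b)\le-\lambda+\lambda^2/m .
\]
Take $\lambda=m/2$, add over the groups and let $m\to\infty$. This proves \eqref{J}. So
$\hat Z_n(1)$ satisfies the LDP with rate $x^2/2$. Varadhan's lemma applies by Lemma
\ref{key}(c), and gives \eqref{iidC}.

Conditions \eqref{L} and \eqref{M} are sufficient by Theorem \ref{LF}. Conversely, assume
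\eqref{iidC} and $N_n:=a_nk_n\to\infty$. Then $L_{\hat Y_1}(\lambda)\to0$, and hence
\[
N_n\E(\cosh\lambda\hat Y_1-1)\to\lambda^2/2\quad\text{for all }\lambda .
\]
The identity $2(\cosh y-1)^2=(\cosh2y-1)-4(\cosh y-1)$ shows that
$N_n\E(\cosh\lambda\hat Y_1-1)^2\to0$. Therefore
\[
N_n\E\big[e^{\lambda|\hat Y_1|};\,|Y_1|>\eta\big]\to0
\quad\text{for all }\lambda>0\text{ and }0<\eta\le1 .
\]
The case $\eta=1$ is \eqref{M}. For $0<\eta\le\min(\epsilon,1)$ we also get
\[
\frac12=\lim_nN_n\E[\cosh Y_1-1;\,|Y_1|\le\eta]
\le\frac{\cosh\eta}2\,\liminf_nN_n\E[Y_1^2;\,|Y_1|\le\epsilon].
\]
Since $N_n\E Y_1^2=1$, letting $\eta\to0$ gives \eqref{L}. \hfill$\square$

\subsection{Proof of Proposition \ref{onedim}}

Necessity is Lemma \ref{key}(b). For sufficiency, a diagonal argument gives
$r(n)\to\infty$ such that $\Lambda_n^{r(n)}(\lambda)\to\lambda^2/2$ for all rational
$\lambda$. By convexity this holds for all real $\lambda$. By the G\"artner--Ellis theorem,
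$a_n\sum_j\varphi_{r(n)b}(Y_j)$ satisfies the LDP with rate $x^2/2$.

The variable $\Phi=\max_j|\varphi_{r(n)b}(Y_j)|$ has mean at most $\sqrt b$. Lemma
\ref{conc} with $\lambda=1$ gives
\[
a_n\log\PP\big(\max_j|Y_j|\ge r(n)b\big)\le-r(n)+\sqrt{a_n}+1+o(1)\to-\infty .
\]
So the truncated sum is exponentially equivalent to $Z_n(1)$. \hfill$\square$

\section{Appendix}

The first lemma is a form of the stopping time argument of Hoffmann-J{\o}rgensen (1974).

\begin{lemma}\label{HJ}
Let $\zeta_1,\dots,\zeta_k$ be independent with $|\zeta_j|\le h$, and let
$T_0=0,T_1,\dots,T_k$ be their partial sums. Suppose that
$\PP(\max_{i,l}|T_l-T_i|>h)\le q$. If $\lambda\ge0$ and $qe^{3\lambda h}\le1/2$, then
\[
\E\big[e^{\lambda|T_k|};\,|T_k|>h\big]\le2qe^{3\lambda h}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{HJ}.}
Let $\tau_0=0$. Let $\tau_l$ be the first $i>\tau_{l-1}$ with $|T_i-T_{\tau_{l-1}}|>h$, or
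$\infty$ if there is none. Conditioning on $\tau_{l-1}$ and using independence, we get
$\PP(\tau_l<\infty)\le q^l$. Between two successive finite times the sum moves by at most
$2h$. Hence $|T_k|\le(2l-1)h$ on $\{\tau_l=\infty\}$. The expectation is thus at most
$\sum_{l\ge1}e^{(2l+1)\lambda h}q^l\le\sum_{l\ge1}(qe^{3\lambda h})^l$. \hfill$\square$

\medskip
The next lemma combines Yurinskii's (1974) martingale decomposition with symmetrization,
as in Kontorovich (2014).

\begin{lemma}\label{conc}
Let $\zeta_1,\dots,\zeta_k$ be independent and bounded, and let
$\Phi=\Phi(\zeta_1,\dots,\zeta_k)$ be $1$-Lipschitz in each argument. Then, for all real
$\lambda$,
\[
\log\E e^{\lambda(\Phi-\E\Phi)}\le\sum_j\big(L_{\zeta_j}(\lambda)+L_{\zeta_j}(-\lambda)\big).
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{conc}.}
Write $\Phi-\E\Phi=\sum_jD_j$, where the $D_j$ are the martingale differences for the natural
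filtration. Given $\zeta_1,\dots,\zeta_{j-1}$, we have $D_j=g(\zeta_j)-\E g(\zeta_j')$, where
$g$ is $1$-Lipschitz and $\zeta_j'$ is an independent copy of $\zeta_j$. By Jensen's
inequality and symmetry, the conditional expectation of $e^{\lambda D_j}$ is at most
\[
\E\cosh\big(\lambda(g(\zeta_j)-g(\zeta_j'))\big)\le\E\cosh\big(\lambda(\zeta_j-\zeta_j')\big)
=\E e^{\lambda\zeta_j}\,\E e^{-\lambda\zeta_j}.
\]
Successive conditioning gives the result. \hfill$\square$

\begin{lemma}\label{interp}
Let $1<p\le\infty$, $z\in\V_p$, $\Delta_i=[(i-1)/m,i/m]$ and $\omega_i=V_p(z;\Delta_i)$. Then
\[
\|z-\pi_mz\|_{(p)}\le4\big(\max_i\omega_i\big)^{1-1/p}\Big(\sum_i\omega_i\Big)^{1/p}.
\]
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{interp}.}
The function $g=z-\pi_mz$ vanishes at the points $i/m$, and $V_p(g;\Delta_i)\le2\omega_i$.
This settles the case $p=\infty$. Let $p<\infty$. If an interval $[u,v]$ of a partition lies
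in no $\Delta_i$, let $u'$ and $v'$ be the first and last points $i/m$ that it contains. Then
\[
|g(v)-g(u)|^p\le2^{p-1}\big(|g(u')-g(u)|^p+|g(v)-g(v')|^p\big).
\]
After these replacements the intervals do not overlap, and each lies in some $\Delta_i$. Hence
$V_p(g)^p\le2^{p-1}\sum_i(2\omega_i)^p\le4^p(\max_i\omega_i)^{p-1}\sum_i\omega_i$.
\hfill$\square$

\medskip\noindent\textbf{Proof of Comment \ref{tail}.}
Let $P_n=\sum_j\PP(|Y_j|\ge b)$. Since $1-e^{-P_n}\le\PP(\max_j|Y_j|\ge b)\le P_n$, condition
\eqref{J} holds if and only if $a_ne^{\beta b}P_n\to0$ for all $\beta>0$. The first claim now
follows from
\[
e_j(\beta)=\E[e^{\beta|Y_j|};1<|Y_j|<b]+e^{\beta b}\PP(|Y_j|\ge b).
\]
For $1\le u\le b$ we have $\PP(|Y_j|>u)\le e^{-\beta u}e_j(\beta)$, so \eqref{M} implies
\eqref{T}. The converse follows from the identity
\[
e_j(\beta)=e^\beta\PP(|Y_j|>1)+\beta\int_1^be^{\beta u}\PP(|Y_j|>u)\,du .
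\]
\hfill$\square$

\end{document}
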